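\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bk}{\mathbf k}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\bo}{\mathbf 0}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\Ld}{\Lambda^\dagger}
\newcommand{\Omd}{\Omega^\dagger}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lu}{\langle}
\newcommand{\ru}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
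\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the lower bound on DOS]
{A short proof of the lower bound on the density of states for periodic
Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morozov, Parnovski and Pchelintseva showed that at high energies the density of
states of $-\Delta+V$ in $\R^d$, $d\ge2$, with smooth periodic $V$ is at least
$1-o(1)$ times the free one. We give an elementary, self-contained proof, which
also yields a power estimate of the remainder.
\end{abstract}

\maketitle

\section{Introduction}

Consider the operator $H=-\Delta+V$ in $L_2(\R^d)$, $d\ge2$, where $V$ is real,
infinitely differentiable and periodic with respect to an arbitrary lattice of
full rank. Its \emph{integrated density of states} $N(\la)$ is the number of
Dirichlet eigenvalues below $\la$ per unit volume, in the limit of large cubes.
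For $V=0$ and $\la>0$ it equals
\[
N_0(\la)=(2\pi)^{-d}d^{-1}\omega_d\la^{d/2},
\]
where $\omega_d$ denotes the area of the unit sphere $S^{d-1}$.

Morozov, Parnovski and Pchelintseva \cite{MPP} proved that, as $\la\to\infty$,
\begin{equation}\label{MPP bound}
N(\la+\ep)-N(\la)\ge\frac{\omega_d}{2(2\pi)^d}\,\ep\la^{(d-2)/2}\big(1-o(1)\big)
\end{equation}
uniformly in $\ep>0$. Thus the \emph{density of states} $dN/d\la$, regarded as a
measure, is asymptotically no smaller than $dN_0/d\la$. The purpose of this note
is to prove \eqref{MPP bound} from first principles.

Inequality \eqref{MPP bound} contains the Bethe--Sommerfeld conjecture, according
to which the spectrum of $H$ has only finitely many gaps. The argument of
\cite{MPP} rests on the main technical results of Parnovski's fifty-page proof of
that conjecture \cite{P}. These include a labelling of all Bloch eigenvalues near
$\la$, a high-order formula for the non-resonant ones, an analysis of the
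resonance zones of every rank, and volume estimates for the resulting level sets.
Veliev's approach to the conjecture \cite{V} also uses high-order asymptotic
formulae and a hierarchy of resonance domains; for related results see
Karpeshina \cite{K}. Parnovski and Sobolev \cite{PS} and, in a simplified
semiclassical form, Ivrii \cite{I} treat more general operators by combining the
classification of resonances with a pseudodifferential gauge transform.

We use no asymptotic expansions, no gauge transform and no classification of
resonances. Their place is taken by one finite matrix $h(\bxi)$, the truncation of
$H$ to the frequencies in a ball around $\bxi$, which is defined in the same way
for resonant and non-resonant $\bxi$. Its eigenvalues differ from $|\bxi|^2$ by
Lipschitz functions, and this is the only regularity we need. In
Section~\ref{directions} we show by plane geometry that, for most directions of
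$\bxi$, the matrix $h(\bxi)$ and its lattice translate $h(\bxi+\bn)$ cannot both
have an eigenvalue very close to $\la$. In Section~\ref{fibres} we deduce that the
corresponding Bloch functions are almost plane waves. Integration along rays in
Section~\ref{proof} then gives \eqref{MPP bound}.

\smallskip
\textbf{Credit.}
The closest earlier argument is Veliev's \cite{V}. The following scheme is his:
compare a Bloch eigenvalue with the spectrum of a finite matrix wherever the
eigenfunction has a non-negligible Fourier coefficient, discard the quasi-momenta
at which two approximate eigenvalues nearly coincide, and infer simplicity from
the dominance of one coefficient. The Lipschitz bound \eqref{Lipschitz} has a
counterpart there as well. Near coincidences are also excluded in
\cite{P,PS,I}, and almost antipodal points are a familiar special case; see
\cite{I}. Lemma~\ref{annulus} and its proof are a variant of Bourgain's separation
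lemma \cite{B}, which Berti and Maspero \cite{BM} extended to all lattices. The
reduction to short intervals and the integration along rays with a bound on the
group velocity come from \cite{MPP}. Our contribution is the observation that a
single truncation and its Lipschitz bound suffice for the whole argument, together
with the resulting short proofs of Lemmata~\ref{regular} and~\ref{transfer}.

\section{Preliminaries}\label{preliminaries}

Let $\Lambda$ be the period lattice, $\Ld$ its dual, and $\Omd$ a fundamental
cell of $\Ld$. The letters $\bm,\bn$ always stand for points of $\Ld$. Write
$V(\bx)=\sum_\bn V_\bn e^{i\lu\bn,\bx\ru}$ and put
\[
v:=1+\sum_\bn|V_\bn|,\qquad \tau(s):=\sum_{|\bn|>s}|V_\bn|.
\]
By smoothness, $\tau(s)$ decays faster than any power of $s$.

In the Fourier representation the Floquet--Bloch fibres of $H$ act in
$\ell^2(\Ld)$ by
\begin{equation}\label{fibre}
\big(H(\bxi)\psi\big)_\bn=|\bxi+\bn|^2\psi_\bn+\sum_\bm V_{\bn-\bm}\psi_\bm .
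\end{equation}
We allow all $\bxi\in\R^d$. These operators are self-adjoint on a common domain
and have compact resolvents. The shift $\psi\mapsto\psi_{\,\cdot\,+\bn}$ carries
$H(\bxi)$ into $H(\bxi+\bn)$. We use two textbook facts. First,
\begin{equation}\label{IDS}
N(\la)=(2\pi)^{-d}\int_{\Omd}\#\{j:\la_j(\bk)<\la\}\,d\bk,
\end{equation}
where $\la_j(\bk)$ are the eigenvalues of $H(\bk)$ \cite[Section~XIII.16]{RS}.
Second, a simple eigenvalue of $H(r\bth)$ continues analytically in $r$, and its
derivative is $\big(\partial_rH(r\bth)\psi,\psi\big)$, where $\psi$ is a
normalized eigenvector \cite[Chapter~VII]{Kato}.

We shall obtain \eqref{MPP bound} in the following form.

\begin{thm}\label{main}
There are $C,\la_0>0$, depending only on $d$, $\Lambda$ and $V$, such that for all
$\la\ge\la_0$ and all $\ep>0$
\begin{equation}\label{main bound}
N(\la+\ep)-N(\la)\ge\frac{\omega_d}{2(2\pi)^d}\,\ep\la^{(d-2)/2}
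\big(1-C\la^{-1/20}\big).
\end{equation}
\end{thm}

From now on $\la=\rho^2$ is sufficiently large. The notations $a\ll b$ and
$a=O(b)$ mean $|a|\le Cb$ with $C=C(d,\Lambda,V)$, and $O(\rho^{-\infty})$ means
$O(\rho^{-k})$ for each fixed $k$. We write $B(R)$ for the closed ball
$\{|\bxi|\le R\}$, $\bxi':=\bxi/|\bxi|$ for the direction of $\bxi$, and
$|\cdot|_\circ$ for area on $S^{d-1}$. The standard basis of $\ell^2(\Ld)$ is
$\{e_\bn\}$. Our two parameters are
\begin{equation}\label{parameters}
L:=\rho^{1/(5d)},\quad \de:=\rho^{-d};\qquad\text{note that}\quad
L^4\le L^{2d}=\rho^{2/5}.
\end{equation}

Let $h(\bxi)$ be the matrix obtained from \eqref{fibre} by keeping the rows and
columns with indices in $B(L)$. We extend its eigenvectors by zero to all of
$\Ld$. It has $O(L^d)$ eigenvalues $\mu_1(\bxi)\le\mu_2(\bxi)\le\dots$. The matrix
$h(\bxi)-|\bxi|^2$ depends on $\bxi$ only through the diagonal terms
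$2\lu\bxi,\bn\ru$, $|\bn|\le L$. Hence, by the min--max principle,
\begin{equation}\label{Lipschitz}
\bxi\mapsto\mu_j(\bxi)-|\bxi|^2\quad\text{is Lipschitz on $\R^d$ with constant }2L.
\end{equation}
Finally, define
\begin{align*}
\CA&:=\big\{\bxi\in\R^d:\ \big||\bxi|^2-\la\big|\le3v\big\},\\
\CS&:=\big\{\bxi\in\CA:\ \dist\big(\la,\spec h(\bxi)\big)\le\de\big\}.
\end{align*}
On $\CA$ we have $|\bxi|=\rho+O(\rho^{-1})$.

\section{Abundance of regular directions}\label{directions}

\begin{lem}\label{regular}
There is a measurable set $\CF\subset S^{d-1}$ with
$|S^{d-1}\setminus\CF|_\circ\ll\rho^{-1/10}$ such that every $\bxi\in\CS$ with
$\bxi'\in\CF$ satisfies
\begin{enumerate}
\item[(i)] $\big||\bxi+\bn|^2-\la\big|\ge\rho^{1/2}$ for $0<|\bn|\le L^2$;
\item[(ii)] $\bxi+\bn\notin\CS$ for all $\bn\ne\bo$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\CF_1$ be the set of $\bth\in S^{d-1}$ such that
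\begin{equation}\label{nonresonance}
|\lu\bth,\bm\ru|\ge\rho^{-1/2}\quad\text{for }0<|\bm|\le L^2.
\end{equation}
Each $\bm$ excludes a belt of area $O(\rho^{-1/2})$, so
$|S^{d-1}\setminus\CF_1|_\circ\ll L^{2d}\rho^{-1/2}=\rho^{-1/10}$. If $\bxi\in\CA$
and $\bxi'\in\CF_1$, then (i) holds, because its left side is at least
$2|\bxi|\rho^{-1/2}-L^4-3v$.

Call $(\bxi,\bn)$ a \emph{collision} if $\bxi'\in\CF_1$, $\bn\ne\bo$, and both
$\bxi$ and $\bxi+\bn$ lie in $\CS$. We obtain $\CF$ from $\CF_1$ by deleting the
directions $\bxi'$ of all collisions. These directions form a compact set, and it
remains to bound its area. By (i) and the definition of $\CA$, every collision
satisfies
\begin{equation}\label{collision}
L^2<|\bn|\le3\rho,\qquad
|\lu2\bxi+\bn,\bn\ru|=\big||\bxi+\bn|^2-|\bxi|^2\big|\le6v.
\end{equation}

\emph{Transversal collisions: $\dist(\bxi,\R\bn)>5L$.}
Fix $\bn$ and two indices $i,j$, and consider the transversal collisions with
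\[
|\mu_i(\bxi)-\la|\le\de,\qquad|\mu_j(\bxi+\bn)-\la|\le\de.
\]
Suppose that two such points $\bxi_1,\bxi_2$ lie in the same two-dimensional
half-plane bounded by the line $\R\bn$. Put $\bu:=\bxi_1-\bxi_2$ and
$\bp:=\bxi_1+\bxi_2+\bn$. By \eqref{Lipschitz}, the numbers
\[
\lu\bu,\bp-\bn\ru=|\bxi_1|^2-|\bxi_2|^2,\qquad
\lu\bu,\bp+\bn\ru=|\bxi_1+\bn|^2-|\bxi_2+\bn|^2
\]
have modulus at most $2\de+2L|\bu|$. The same is therefore true of
$\lu\bu,\bp\ru$ and $\lu\bu,\bn\ru$. Now $|\bp|>10L$, as $\bxi_1$ and $\bxi_2$ are
on the same side of $\R\bn$, while \eqref{collision} gives $|\bn|>10L$ and
$|\lu\bp,\bn\ru|\le6v$. So $\bp$ and $\bn$ are almost orthogonal. The vector $\bu$
lies in their plane, hence within angle $\pi/3$ of one of $\pm\bp,\pm\bn$. It
follows that
\[
5L|\bu|\le2\de+2L|\bu|,\qquad\text{whence}\quad|\bu|\le\de.
\]
Thus on each meridian of $S^{d-1}$ joining $\bn'$ to $-\bn'$, the directions in
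question lie in an arc of length $O(\de/\rho)$. Integrating over the meridians, we
see that their area is $O(\de/\rho)$. There are $O(\rho^dL^{2d})$ triples
$(\bn,i,j)$, so all transversal collisions account for an area
$O(\rho^{d-1}L^{2d}\de)=O(\rho^{-3/5})$.

\emph{Almost antipodal collisions: $\dist(\bxi,\R\bn)\le5L$.}
Let $\CN$ be the set of vectors $\bn$ that occur in such collisions. From
\eqref{collision} and the parallelogram law we get
\begin{equation}\label{antipodal}
|2\bxi+\bn|\le11L,\qquad
|\bn|^2=2|\bxi|^2+2|\bxi+\bn|^2-|2\bxi+\bn|^2=4\la+O(L^2).
\end{equation}
Suppose that also $\bn+\bm\in\CN$, where $0<|\bm|\le L^2$. The second relation,
applied to $\bn$ and to $\bn+\bm$, gives $\lu\bn,\bm\ru=O(L^4)$. The first then
gives $\lu\bxi,\bm\ru=O(L^4)=O(\rho^{2/5})$, contrary to \eqref{nonresonance}.

Hence the balls of radius $L^2/2$ centred at the points of $\CN$ are disjoint.
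They lie within distance $L^2$ of the sphere of radius $2\rho$, so comparison of
volumes gives $\#\CN\ll(\rho/L^2)^{d-1}$. For each $\bn\in\CN$, the first relation
in \eqref{antipodal} confines $\bxi'$ to a cap of area
$O\big((L/\rho)^{d-1}\big)$. The total area of these caps is $O(L^{1-d})$, which
is $O(\rho^{-1/10})$ because $d\ge2$.
\end{proof}

\section{Eigenvectors of the fibre operators}\label{fibres}

For $\bxi\in\CA$ put
\[
\CZ=\CZ(\bxi):=\{\bn\in\Ld:\ \bxi+\bn\in\CA\}.
\]
This set contains $\bo$ and has $O(\rho^d)$ elements. We begin by finding a wide
annulus around $\bo$ that does not meet it.

\begin{lem}\label{annulus}
For every $\bxi\in\CA$ there is $T$ with $L^{(d+2)^{-d}}\le T\le L$ such that no
$\bn\in\CZ$ satisfies $T/4\le|\bn|\le T$.
\end{lem}

\begin{proof}
Let $W(s)$ be the linear span of $\CZ\cap B(s)$. The radii $L^{(d+2)^{-j}}$,
$0\le j\le d+1$, give $d+2$ nested subspaces of $\R^d$, so two consecutive ones
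coincide. Thus $W(s)=W(T)$, where $T=s^{d+2}$ is in the required range. If this
space is $\{\bo\}$, we are done. Otherwise choose a basis
$\bn_1,\dots,\bn_k\in\CZ\cap B(s)$ of it. Since
\begin{equation}\label{on shell}
\big|2\lu\bxi,\bn\ru+|\bn|^2\big|\le6v\quad\text{for all }\bn\in\CZ,
\end{equation}
we have $|\lu\bxi,\bn_i\ru|\ll s^2$. The product $\bn_1\wedge\dots\wedge\bn_k$ is
a non-zero point of the fixed lattice $\bigwedge^k\Ld$, so its norm is bounded
below by a positive constant. By Cramer's rule, each $\bn\in\CZ\cap B(T)$ is then
of the form $\sum c_i\bn_i$ with $|c_i|\ll|\bn|s^{k-1}$. Hence
$|\lu\bxi,\bn\ru|\ll|\bn|s^{d+1}$, and \eqref{on shell} yields
$|\bn|\ll s^{d+1}=T/s$. For large $\rho$ this forces $|\bn|<T/4$.
\end{proof}

Cutting off an eigenvector inside this annulus lets us pass from $H(\bxi)$ to
$h(\bxi)$ and back. No condition on the direction of $\bxi$ is needed.

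\begin{lem}\label{transfer}
Let $\bxi\in\CA$, and let $\psi$ be a normalized eigenvector of $H(\bxi)$ or of
$h(\bxi)$ whose eigenvalue $E$ satisfies $|E-\la|\le1$. Then both
\[
|\psi_\bo|\dist\big(E,\spec H(\bxi)\big)\quad\text{and}\quad
|\psi_\bo|\dist\big(E,\spec h(\bxi)\big)
\]
are $O(\rho^{-\infty})$.
\end{lem}

\begin{proof}
In either case the eigenvalue equation gives, for $\bn\notin\CZ$,
\begin{equation}\label{contraction}
|\psi_\bn|\le\frac1{D_\bn}\sum_\bm|V_\bm||\psi_{\bn-\bm}|,\qquad
D_\bn:=\big||\bxi+\bn|^2-E\big|\ge2v.
\end{equation}
For $t\ge0$ let $a(t):=\sup\{|\psi_\bn|:\dist(\bn,\CZ)>t\}\le1$. Splitting the sum
in \eqref{contraction} at $|\bm|=s$, we find that
$a(t+s)\le\big(a(t)+\tau(s)\big)/2$. For a positive integer $s$, iterating this
$s$ times gives $a(s^2)\le2^{-s}+\tau(s)$. So $a(t)$ decays faster than any power
of $t$, uniformly in $\rho$, $\bxi$ and $\psi$.

Take $T$ from Lemma~\ref{annulus}. Let $\phi$ be equal to $\psi$ on $B(T/2)$ and
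to zero elsewhere. Since $(H(\bxi)-E)\psi$ vanishes on $B(L)$, only the matrix
entries that cross the boundary of $B(T/2)$ contribute to $(H(\bxi)-E)\phi$.
Bounding the $\ell^2$ norm by the $\ell^1$ norm, we get
\[
\big\|(H(\bxi)-E)\phi\big\|\le
\sum_{|\bn|\le T/2<|\bm|}|V_{\bn-\bm}|\big(|\psi_\bn|+|\psi_\bm|\big).
\]
In the terms with $|\bn-\bm|\le T/8$, both $\bn$ and $\bm$ are farther than $T/8$
from $\CZ$. Therefore
\[
\big\|(H(\bxi)-E)\phi\big\|\ll T^d\big(a(T/8)+\tau(T/8)\big)=O(\rho^{-\infty}).
\]
The same bound holds for $(h(\bxi)-E)\phi$, which is the restriction of
$(H(\bxi)-E)\phi$ to $B(L)$. As $\|\phi\|\ge|\psi_\bo|$, the spectral theorem
gives both estimates.
\end{proof}

\begin{lem}\label{plane wave}
Let $\bxi\in\CS$ and $\bxi'\in\CF$. If $\psi$ is a normalized eigenvector of
$H(\bxi)$ or of $h(\bxi)$ whose eigenvalue $E$ satisfies $|E-\la|\le\de/2$, then
\begin{equation}\label{dominance}
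|\psi_\bo|^2=1-O(\rho^{-1}).
\end{equation}
In particular, $H(\bxi)$ has at most one eigenvalue in $[\la-\de/2,\la+\de/2]$,
counted with multiplicity.
\end{lem}

\begin{proof}
Let $\bn\in\CZ\setminus\{\bo\}$. We claim that $\psi_\bn=O(\rho^{-\infty})$. For
$h(\bxi)$ we have $\psi_\bn=0$, since $|\bn|>L^2$ by Lemma~\ref{regular}(i). For
$H(\bxi)$ we use Lemma~\ref{regular}(ii): it shows that
$\bxi+\bn\in\CA\setminus\CS$, so $\dist\big(E,\spec h(\bxi+\bn)\big)\ge\de/2$. The
claim follows from Lemma~\ref{transfer}, applied to the eigenvector
$\psi_{\,\cdot\,+\bn}$ of $H(\bxi+\bn)$.

Put $w:=\psi-\psi_\bo e_\bo$. By the claim, the restriction of $w$ to $\CZ$ has
norm $O(\rho^{-\infty})$. For $\bn\notin\CZ$, \eqref{contraction} gives
\[
|w_\bn|\le\frac{|V_\bn|}{D_\bn}+\frac1{2v}\sum_\bm|V_\bm||w_{\bn-\bm}|.
\]
By Lemma~\ref{regular}(i), the first term has $\ell^2$ norm
$O\big(\rho^{-1/2}+\tau(L^2)\big)$. By Young's inequality, the second has norm at
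most $\|w\|/2$. Hence $\|w\|\le\|w\|/2+O(\rho^{-1/2})$, which proves
\eqref{dominance}. By Bessel's inequality, two orthonormal vectors cannot both
satisfy \eqref{dominance}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

The general case follows from that of short intervals.

\begin{thm}\label{short}
Estimate \eqref{main bound} holds for all sufficiently large $\la$ and
$0<\ep\le\de/4=\la^{-d/2}/4$.
\end{thm}

To deduce Theorem~\ref{main}, cut $[\la,\la+\ep)$ into finitely many intervals of
length at most $(\la+\ep)^{-d/2}/4$, apply Theorem~\ref{short} to each, and sum.
This gives \eqref{main bound}, since $\la^{(d-2)/2}(1-C\la^{-1/20})$ is increasing
for large $\la$.

\begin{proof}[Proof of Theorem~\ref{short}]
Let $P(\bxi)$ be the spectral projection of $H(\bxi)$ for $[\la,\la+\ep)$. By the
shift property,
$\operatorname{tr}P(\bk)=\sum_\bn\|P(\bk)e_\bn\|^2=\sum_\bn\|P(\bk+\bn)e_\bo\|^2$.
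So \eqref{IDS} gives
\begin{equation}\label{unfolding}
\begin{split}
(2\pi)^d\big(N(\la+\ep)-N(\la)\big)&=\int_{\R^d}\|P(\bxi)e_\bo\|^2\,d\bxi\\
&\ge\int_\CF\int_0^\infty\|P(r\bth)e_\bo\|^2r^{d-1}\,dr\,d\bth.
\end{split}
\end{equation}

Fix $\bth\in\CF$. Since $\|(h(\rho\bth)-\la)e_\bo\|\le v$, there is $j$ with
$|\mu_j(\rho\bth)-\la|\le v$. The segment $\{r>0:r\bth\in\CA\}$ has length
$O(\rho^{-1})$, so by \eqref{Lipschitz} we have on it
\[
|\mu_j(r\bth)-r^2|\le v+O(L/\rho)\le2v.
\]
Along this segment the continuous function $\mu_j(r\bth)$ thus passes from a value
at most $\la-v$ to a value at least $\la+v$. Choose a subsegment $I=[r_1,r_2]$
with
\[
\mu_j(r_1\bth)=\la-\de/3,\quad\mu_j(r_2\bth)=\la+\de/3,\quad
|\mu_j(r\bth)-\la|\le\de/3\ \text{ on }I.
\]

Let $r\in I$, so that $r\bth\in\CS$. By Lemma~\ref{plane wave}, a normalized
eigenvector of $h(r\bth)$ for $\mu_j(r\bth)$ satisfies \eqref{dominance}.
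Lemma~\ref{transfer} then provides an eigenvalue
\[
f(r)=\mu_j(r\bth)+O(\rho^{-\infty})
\]
of $H(r\bth)$. It lies in $(\la-\de/2,\la+\de/2)$. By Lemma~\ref{plane wave} again,
it is simple, it is the only eigenvalue in that interval, and its normalized
eigenvector $\psi$ satisfies \eqref{dominance}. Consequently $f$ is analytic on
$I$, and by the Cauchy--Schwarz inequality
\begin{align*}
|f'(r)|=2\Big|\sum_\bn\lu r\bth+\bn,\bth\ru|\psi_\bn|^2\Big|
&\le2\Big(\sum_\bn|r\bth+\bn|^2|\psi_\bn|^2\Big)^{1/2}\\
&\le2\big(f(r)+v\big)^{1/2}\le2(\la+2v)^{1/2}.
\end{align*}
Since $f(r_1)<\la$ and $f(r_2)>\la+\ep$, the set
$\{r\in I:\la\le f(r)<\la+\ep\}$ has measure at least
$\frac12\ep(\la+2v)^{-1/2}$. On this set $r=\rho+O(\rho^{-1})$ and
$\|P(r\bth)e_\bo\|^2=|\psi_\bo|^2=1-O(\rho^{-1})$. The inner integral in
\eqref{unfolding} is therefore at least
\[
\tfrac12\ep\rho^{d-2}\big(1-O(\rho^{-1})\big),
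\]
uniformly in $\bth\in\CF$ and in $\ep$. As
$|\CF|_\circ=\omega_d-O(\la^{-1/20})$ by Lemma~\ref{regular}, this proves
\eqref{main bound}.
\end{proof}

\end{document}
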